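\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Zer}{\operatorname{Zer}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Higher order polars of reducible curves]{Higher order polars of reducible plane curves with general multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

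\begin{abstract}
For every $k$ we list the equisingularity types of the $k$th polars of all the members of an equisingularity class of reduced plane curves, provided that the multiplicities at which its branches separate are general. In an arbitrary class we obtain the list for the curves satisfying a positivity condition. The key step is a sharp bound, independent of $k$, for the number of coincidences among the roots of the $k$th derivative of a polynomial with general multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\C[[x,y]]$ be a reduced power series of order $n>1$ and fix an integer $1\le k<n$. The {\it $k$th polar} of $f$ is $\partial^kf/\partial y^k$. All curves $g=0$ in this paper are transverse to $x=0$, and $\Zer g$ denotes the set of Newton--Puiseux roots of $g$. When these lie in $\C[[x^{1/M}]]$, they are permuted by the group $\U_M$ of $M$th roots of unity.

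Two pairs $(f,g)$ and $(f',g')$ are {\it equisingular} if some bijection $\Zer(fg)\to\Zer(f'g')$ commutes with $\U_M$, preserves the orders of differences, and preserves the multiplicity of each root in each member of the pair. This is the usual notion: the branches are matched together with their characteristics and contacts. We allow $g$ to be non-reduced and to share branches with $f$. Our problem is to find all the types of $(f,\partial^kf/\partial y^k)$ as $f$ runs over an equisingularity class.

A {\it bar} of $f$ is a set of Puiseux series $B=\{\gamma:\ord(\gamma-\alpha)\ge\ord(\alpha-\alpha')\}$, where $\alpha\neq\alpha'$ are roots of $f$ (see \cite{KL}). Its {\it height} is $h(B)=\ord(\alpha-\alpha')$. The elements of $B$ have the form
\[
\lambda_B+cx^{h(B)}+\text{higher order terms},
\]
where $\lambda_B$ is a fixed sum of terms of order less than $h(B)$. Those with a given $c\in\C$ form the {\it cell} $B_c$. If $B_c$ contains $e(c)$ roots of $f$ and $l(c)$ roots of $g$, counted with multiplicities, we put
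\[
F_B(z)=\prod_c(z-c)^{e(c)},\qquad G_B(z)=\prod_c(z-c)^{l(c)} .
\]
The bar is {\it heavy} if $\deg F_B>k$.

Let $N$ be the degree of $x^{h(B)}$ over $\C((x))(\lambda_B)$. The stabilizer of $B$ in $\U_M$ acts on the numbers $c$ as the group $\U_N$. Therefore $F_B$ has the form
\begin{equation}\label{form}
F(z)=z^{e_0}\prod_{i=1}^s(z^N-c_i)^{e_i},\qquad c_1,\dots,c_s \text{ distinct and nonzero},
\end{equation}
with $e_0\geq0$ and $e_1,\dots,e_s\geq1$. If $N=1$ we translate $z$ so that $e_0>0$. We call $(N;e_0,\dots,e_s)$ the {\it type} of $B$. Up to numbering, the types of the bars depend only on the equisingularity class of $f$.

A pair of polynomials $(F,G)$, with root multiplicities $e(c)$ and $l(c)$, is {\it admissible} if
\begin{enumerate}
\item[(A1)] $\deg G=\deg F-k$,
\item[(A2)] $l(c)=e(c)-k$ whenever $e(c)\ge k$,
\item[(A3)] $FG$ has at least $\sum_c\min\{e(c),k\}-k+2$ distinct roots.
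\end{enumerate}
A pair of power series $(f,g)$ is {\it admissible} if $\ord g=n-k$ and $(F_B,G_B)$ is admissible for every heavy bar $B$ of $f$. This depends only on the equisingularity type of $(f,g)$. Note that nothing is required of the mutual position of the roots inside a cell with $e(c)<k$.

In Corollary \ref{delta} we construct nonzero polynomials $\Delta_{k,N,s}\in\Z[t_0,\dots,t_s]$. An equisingularity class is {\it $k$-general} if each of its heavy bars satisfies
\[
s=1,\qquad\text{or}\qquad e_0,\dots,e_s\ge k\ \text{ and }\ \Delta_{k,N,s}(e_0,\dots,e_s)\neq0 .
\]

\begin{example}
Take a curve with $r$ branches such that $e_0>0$ at every bar with $s\ge2$. This holds, for instance, if the contact of two branches is never a characteristic exponent of both. Give the $i$th branch one more characteristic exponent, larger than all the heights, which multiplies its multiplicity by $q_i\ge k$. The new bars have $s=1$. At an old bar with $s\ge2$, the numbers $e_0,\dots,e_s$ become nonzero linear forms in disjoint sets of the $q_i$. So the new class is $k$-general for all $(q_1,\dots,q_r)$ off a hypersurface. This excludes $O(X^{r-1})$ of the vectors with $q_i\le X$.
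\end{example}

We can now state our main result.

\begin{theorem}\label{main}
Suppose that the class of $f$ is $k$-general. A pair $(f,g)$ is equisingular to $(f^*,\partial^kf^*/\partial y^k)$ for some $f^*\in\C[[x,y]]$ if and only if it is admissible.
\end{theorem}

Our second result applies to every class. A polynomial \eqref{form} is {\it positive} if all the $c_i$ are positive real numbers. We call $f$ {\it positive} if, for every heavy bar, $F_B$ becomes positive after an affine change of $z$. For example, $f$ is positive if each of its branches has a root with nonnegative real coefficients. We shall use one more condition:
\begin{enumerate}
\item[(A4)] if $e(c)<k$ then $l(c)\le1$, except that for $c=0$ and $N>1$ the bound is $l(0)\le N-1$.
\end{enumerate}

\begin{theorem}\label{second}
Let $f$ be any reduced power series. A pair $(f,g)$ is equisingular to $(f^*,\partial^kf^*/\partial y^k)$ for some positive $f^*$ if and only if it is admissible and {\rm(A4)} holds at every heavy bar.
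\end{theorem}

Behind Theorem \ref{main} lies a statement in one variable. Let $F$ have $m\geq2$ distinct roots, of multiplicities at least $k$. Then $F^{(k)}$ has $k(m-1)$ roots, counted with multiplicities, which are not roots of $F$. We show that, if the vector of multiplicities is off a hypersurface, then {\it wherever the roots of $F$ are placed, at most $m-2$ coincidences occur among these roots of $F^{(k)}$}. Moreover every pattern with at most $m-2$ coincidences occurs, and the equations that define it are transversal.

Both theorems are proved in Section \ref{sec:proof}. The type of the polar of a {\it generic branch} was found for $k=1$ by Casas-Alvero \cite{Casas90} and by Hefez, Hernandes and Hern\'andez Iglesias \cite{HHH}. Garc\'{\i}a Barroso, Gwo\'zdziewicz and Masternak found it for every $k$ in \cite{GGM}, which is our starting point. For curves that need not be generic, the decomposition theorems of \cite{KL,Merle} for $k=1$, and of \cite{Casas01,GG17,GG22} for higher $k$, give necessary conditions; these are reflected in (A1) and (A2). Theorem \ref{main} adds the inequality (A3) and shows that in a $k$-general class there is no further restriction. We do not settle the problem for all curves; the remaining cases are described in Remark \ref{open}.

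\section{Regular polynomials}

In this section we introduce a transversality property of polynomials and establish it for positive ones. We write $a_+=\max\{a,0\}$.

Let $F$ be a polynomial of degree greater than $k$ with at least two distinct roots. Put $G=F^{(k)}$ and let $Z$ be the set of roots of $FG$. A point $c\in Z$ is {\it light} if $e(c)<k$. For $\tau\in\C^Z$ and a light point $c$ put
\[
\varphi_\tau=\sum_{c'\in Z}\frac{e(c')\tau_{c'}}{z-c'},\qquad
\Lambda_c(\tau)=(F\varphi_\tau)^{(k)}-\tau_cG' \bmod (z-c)^{l(c)} .
\]
We call $F$ {\it regular} if the linear map
\[
\Lambda=(\Lambda_c)_c:\C^Z\longrightarrow\bigoplus_{c\ \rm light}\C[z]/(z-c)^{l(c)}
\]
is surjective. Up to sign, $\Lambda$ is the linearization of the equations which say that the multiplicities $l(c)$ persist when each $c$ moves to $c+\tau_c$. Regularity is invariant under affine changes of $z$.

\begin{lemma}\label{ineq}
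If $F$ is regular then $(F,F^{(k)})$ is admissible.
\end{lemma}

\begin{proof}
Only (A3) needs a proof. The target of $\Lambda$ has dimension
\[
\deg G-\sum_c(e(c)-k)_+=\sum_c\min\{e(c),k\}-k .
\]
The vectors $\tau_c=1$ and $\tau_c=c$ are independent. For them $F\varphi_\tau$ equals $F'$ and $zF'-(\deg F)F$ respectively, so both lie in the kernel.
\end{proof}

\begin{lemma}\label{normal}
Let $F$ be as in \eqref{form}, and let $G$ be a power of $z$ times a polynomial in $z^N$. Assume {\rm(A1)} and {\rm(A2)}. Then
\begin{equation}\label{formG}
G=z^b\prod_{i=1}^s(z^N-c_i)^{(e_i-k)_+}\,K(z^N),
\end{equation}
where $b=e_0-k$ if $e_0\ge k$, and otherwise $b\in\{0,\dots,N-1\}$ is the remainder of $e_0-k$ modulo $N$. The degree $d$ of the polynomial $K$ depends only on $k$ and the type. If $K$ has $d-\delta$ distinct roots outside $\{0,c_1,\dots,c_s\}$, then {\rm(A3)} is equivalent to $\delta\le s-1$.
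\end{lemma}

\begin{proof}
The first assertions follow from $l(0)\equiv\deg G\equiv e_0-k\pmod N$. Put $b'=b$ if $e_0<k$, and $b'=0$ otherwise. Then $\sum_c\min\{e(c),k\}-k=Nd+b'$. The number of distinct roots of $FG$ is $\chi+Ns+N(d-\delta)$, where $\chi=1$ if $FG(0)=0$ and $\chi=0$ otherwise. So (A3) reads
\[
N(s-\delta)\ge b'+2-\chi .
\]
The right-hand side lies between $1$ and $N$, because $\chi=0$ forces $b'=0$ and $N\ge2$.
\end{proof}

Two pairs as in Lemma \ref{normal}, with the same $N$, have the same {\it pattern} if some $\U_N$-equivariant bijection between their sets of roots preserves $e$ and $l$. The pattern is determined by the type, the orders of $K$ at $0,c_1,\dots,c_s$, and the multiplicities of the other roots of $K$.

Now let $F$ be positive. Put $w=z^N$, $c_0=0$, $m_0=e_0/N$ and $m_i=e_i$ for $i\geq1$. Then
\begin{equation}\label{step}
F'=Nz^{N-1}q(w)F,\qquad q(w)=\sum_{i=0}^s\frac{m_i}{w-c_i}.
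\end{equation}
The function $q$ has one simple zero between any two consecutive poles, and no other zeros. Hence, up to a constant, $F'$ is again a product of the form \eqref{form} with positive roots in $w$, where now we allow $s=0$, and $e_0=0$ for $N=1$. The exponents $e_1,\dots,e_s$ drop by one, and the zeros of $q$ appear as simple roots. The exponent of $z$ becomes $e_0-1$ if $e_0>0$, and $N-1$ if $e_0=0$.

Iterating, we see that for $G=F^{(k)}$ the roots of $K$ are simple and lie in the interval $(0,\max c_i)$. In particular (A4) holds. For $s=1$ this argument is in \cite{GG17}.

For $N=1$ the next two propositions are essentially due to Kostov and Shapiro \cite{KS,Kostov}. The use of Brouwer's theorem below is their idea.

\begin{proposition}\label{posreg}
Every positive polynomial of degree greater than $k$ is regular.
\end{proposition}

\begin{proof}
Fix $0\le j<N$ and put $\theta=j/N$. Let $t=(t_0,\dots,t_s)$, where $t_0=0$ unless $e_0+j\ge N$. Consider the polynomial
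\[
V=z^jp(w)F,\qquad p(w)=\sum_{i=0}^s\frac{m_it_i}{w-c_i}.
\]
By \eqref{step}, $V'=z^j\tilde p(w)F'$ with $\tilde p=p+(\theta p/w+p')/q$. This function vanishes at infinity and has simple poles. Computing its residues, we find that $V'$ is associated in the same way with $F'$ and the following vector $\tilde t$. At a root $c_i>0$ with $e_i>1$ we have $\tilde t_i=t_i$. At a zero $\gamma$ of $q$,
\begin{equation}\label{average}
\tilde t_\gamma=\sum_i\frac{m_i(1-\theta+\theta c_i/\gamma)}{(\gamma-c_i)^2}\,t_i\Big/\sum_i\frac{m_i}{(\gamma-c_i)^2}.
\end{equation}
At the origin,
\begin{equation}\label{centre}
\tilde t_0=\frac{e_0+j-N}{e_0-1}\,t_0\ \text{ if } e_0+j>N,\qquad
\tilde t_0=\frac{j}{N-1}\,\frac{p(0)}{q(0)}\ \text{ if } e_0=0<j,
\end{equation}
and $\tilde t_0=0$ in the other cases. The coefficients in \eqref{average} add up to $1$ because $q(\gamma)=0$. So each coordinate of $\tilde t$ is a linear form in $t$ with nonnegative coefficients of sum at most $1$.

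Start with $t_0=0$ and differentiate $k$ times. We obtain linear forms in $t_1,\dots,t_s$ with the same property: a form $T_\gamma$ for each root $\gamma$ of $K$, and a form $T_0$.

As long as a derivative of $F$ has positive roots, each $t_i$ occurs in the coordinate of one of them. Indeed, if $q$ has a zero then \eqref{average} involves all the poles of $q$, and otherwise $q$ has only one pole. The roots of $K$ are zeros of $q$ at the last step, so all the coefficients of $T_\gamma$ are positive.

The same holds for $T_0$ when $e_0<k$ and $j\ge N-b$. In that case the second formula of \eqref{centre} applies to $F^{(k-N+b)}$. It is followed by the first formula for the exponents $N-1,\dots,b+1$, and all these factors are positive.

Let $I=\{i\geq1:K(c_i)=0\}$. It omits the index of the largest $c_i$. Hence the matrix of the coefficients of $(t_i)_{i\in I}$ in $(T_{c_i})_{i\in I}$ is nonnegative, with row sums less than $1$. It follows that the forms $T_{c_i}-t_i$, $i\in I$, are independent and have a common zero with positive coordinates. If $e_0<k$ and $j\ge N-b$, then $T_0$ does not vanish there, so the forms remain independent after we add $T_0$.

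We have $V=F\varphi_\tau$, where $\tau_c=c^{j+1-N}t_i/N$ for $c^N=c_i$ and the other coordinates of $\tau$ vanish. Therefore
\[
\Lambda_c(\tau)=\tfrac1N\,G'(c)\,c^{j+1-N}(T_{c_i}-t_i)\qquad\text{for } c^N=c_i,\ i\in I .
\]
If $0$ is light, then $\Lambda_0(\tau)$ is a nonzero constant times $T_0z^{b+j-N}$ for $j\ge N-b$, and is zero for $j<N-b$. As $j$ and $t$ vary, these vectors span the corresponding summands of the target of $\Lambda$, by Vandermonde's determinant. Each remaining nonzero summand belongs to a simple root $c$ of $G$ with $e(c)=0$. It is spanned by means of the coordinate $\tau_c$, which occurs nowhere else.
\end{proof}

\begin{proposition}\label{posex}
Fix the type of a heavy bar and a set $I\subset\{i\ge1:e_i<k\}$ with at most $\min\{s-1,d\}$ elements. There is a positive $F$ of this type such that, for $G=F^{(k)}$, we have $K(c_i)=0$ exactly when $i\in I$.
\end{proposition}

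\begin{proof}
For arbitrary $c_i\ge0$ write
\[
F^{(k)}=\text{const}\cdot z^b\prod_{j=1}^\mu(w-y_j),\qquad y_1\ge\dots\ge y_\mu\ge0 .
\]
The $y_j$ are continuous functions of the $c_i$, and $\mu\ge d$.

Suppose first that $I=\{2,\dots,s\}\neq\emptyset$, so that $k\ge2$. In this step we only assume $s-1\le\mu$. Put
\[
\nu_i=e_1+\dots+e_i,\qquad j_i=\max\{i-1,\ \nu_i-k+1\}\quad(2\le i\le s).
\]
The $j_i$ increase strictly, and $j_i\le\nu_{i-1}$. The number of positive roots in $w$ drops in \eqref{step} only when $e_0=0$, and then by one. This happens in at most $k-1$ of the $k$ steps. Hence $\mu\geq\nu_s-k+1$, and so $j_i\le\mu$.

By Brouwer's theorem, the simplex $1=c_1\ge c_2\ge\dots\ge c_s\ge0$ contains a point with $c_i=y_{j_i}$ for all $i\ge2$. We check that all the inequalities are strict there.

If $c_i$ were the first zero coordinate, then $F^{(k)}$ would have $\nu_{i-1}$ or $\mu$ positive roots in $w$, according as $z^k$ divides $F$ or not. In both cases $y_{j_i}>0$, a contradiction.

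If $i\ge2$ were the last index with $c_i=1$, then the value $1$ would occur $(\nu_i-k)_+<j_i$ times among the $y_j$. So $y_{j_i}<1$, a contradiction.

Finally, let $c_{i-1}>c_i=c_{i+1}$. Then $c_i$ occurs twice among the $y_j$, so it is a root of all of $F,F',\dots,F^{(k)}$. Each of these then has exactly $\nu_{i-1}$ roots greater than $c_i$, which contradicts $j_i\le\nu_{i-1}$.

For an arbitrary $I\neq\emptyset$, let all the $c_i$ with $i\notin I$ coincide and apply the previous step. The roots $y_{j_i}$ are simple, so they are smooth functions of $c_1,\dots,c_s$. Their derivatives with respect to $(c_i)_{i\in I}$ are given by the forms $T_\gamma$ of the previous proof, taken for $j=0$. By the implicit function theorem we can separate the coinciding $c_i$ while keeping the equalities $y_{j_i}=c_i$.

In all cases, including $I=\emptyset$, we now have a positive $F$ for which $I'=\{i:K(c_i)=0\}$ contains $I$. The forms $T_{c_i}-t_i$, $i\in I'$, are independent. So a small real perturbation keeps the equalities indexed by $I$ and destroys the others.
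\end{proof}

\section{Technical tools}

In this section the exponents in \eqref{form} are treated as variables. Let $\K$ be an algebraically closed field of characteristic zero. Consider a formal product $F=\prod_\alpha(z-\alpha)^{e_\alpha}$ with distinct roots $\alpha\in\K$ and exponents in $\K\setminus\{0,\dots,k-1\}$. Put
\[
u=\sum_\alpha\frac{e_\alpha}{z-\alpha},\qquad \nabla=\frac d{dz}+u,\qquad R=\nabla^k1,
\]
so that formally $(F\varphi)^{(k)}=F\,\nabla^k\varphi$. The rational function $R$ has a pole of order $k$ at each $\alpha$. Let
\[
A=\prod_\gamma(z-\gamma)^{l(\gamma)-1},
\]
where $\gamma$ runs over the zeros of $R$ and $l(\gamma)$ is the order of $R$ at $\gamma$. Observe that
\begin{equation}\label{kernel}
\nabla^k1=R,\quad \nabla^ku=\nabla R\quad\text{and}\quad\nabla^k(zu)=z\nabla R+kR\quad\text{vanish modulo } A .
\end{equation}

We call $F$ {\it regular} if the classes of the functions $\nabla^k\bigl(1/(z-\alpha)\bigr)$ span $\K[z]/(A)$. For integer exponents $e_\alpha\ge k$ this agrees with the previous definition. Indeed, the light points are then the zeros $\gamma$ of $R$, and the coordinate $\tau_\gamma$ contributes exactly the class of $(z-\gamma)^{l(\gamma)-1}$.

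\begin{proposition}\label{genreg}
Let $e_0,\dots,e_s\in\K$ be algebraically independent over $\Q$. Then the product \eqref{form} is regular for all distinct nonzero $c_1,\dots,c_s\in\K$.
\end{proposition}

\begin{proof}
We use induction on $s$, for all $N$ and $\K$ at once. For $s=0$ the function $R$ has no zeros. Let $s\ge1$ and $\varepsilon=e_s$. The idea is to let $\varepsilon$ tend to zero.

Choose a valuation $v$ of $\K$ which is trivial on $\Q(e_0,\dots,e_{s-1})$ and satisfies $v(\varepsilon)>0$. Let $\cO$ be its ring, $\m$ the maximal ideal and $\kappa$ the residue field. Reduction modulo $\m$ is denoted by an overline. We call the roots of $z^N-c_s$ {\it new}, and the other roots of $F$, including $0$, {\it old}.

A {\it cell} of a ball $B=\{z:v(z-a)\ge r\}$ is a set $\{z:v(z-a')>r\}$ with $a'\in B$. If $\gamma\in\K$ is not an old root, let $B(\gamma)$ be the smallest ball containing $\gamma$ and some old root. Let $D(\gamma)$ be the cell of $B(\gamma)$ containing $\gamma$. The sets $D(\gamma)$ partition the complement of the old roots. Each contains at most one new root, because $v(\beta-\beta')=v(\beta-0)$ for distinct new roots $\beta,\beta'$.

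Let $\cB$ and $\cD$ be the sets of all $B(\gamma)$ and all $D(\gamma)$, where $\gamma$ runs over the multiple zeros of $R$. For $B\in\cB$ choose an old root $\alpha_B\in B$, equal to $0$ if possible. Choose $\rho_B$ so that $B=\alpha_B+\rho_B\cO$. On $B$ we use the coordinate $\xi=(z-\alpha_B)/\rho_B$, and we write $\xi_a$ for its value at $z=a$. The cells $E$ of $B$ correspond to points $c_E\in\kappa$. Put
\[
\bar F_B=\prod_{\alpha\in B\ \rm old}(\xi-\bar\xi_\alpha)^{e_\alpha},
\]
and let $\bar u_B$, $\bar\nabla_B$, $\bar R_B$ be the associated objects over $\kappa$.

The product $\bar F_B$ has the form \eqref{form} with a smaller $s$. If $0\in B$ it has the same $N$. If $0\notin B$ it has $N=1$, and $B$ meets each $\U_N$-orbit at most once. In both cases its exponents are nonzero linear forms in disjoint subsets of $\{e_0,\dots,e_{s-1}\}$, so they are algebraically independent. By induction, $\bar F_B$ is regular.

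Let $D\in\cD$ be a cell of $B$. Let $\cO_D$ be the localization of $\cO[\xi]$ at the kernel of the map $\cO[\xi]\to\kappa$, $\xi\mapsto c_D$. Put
\[
A_D=\prod_{\gamma\in D}(\xi-\xi_\gamma)^{l(\gamma)-1},\qquad t_D=\deg A_D\geq1,\qquad M_D=\cO_D/(A_D),
\]
the product being over the zeros of $R$ in $D$. Then $M_D$ is a free $\cO$-module, and
\[
M_D/\m M_D=\kappa[\xi]/(\xi-c_D)^{t_D},\qquad \K[z]/(A)=\bigoplus_{D\in\cD}M_D\otimes\K .
\]
Put $L_D=\rho_B^k\nabla^k$, and let $l_D$ be the order of $\bar R_B$ at $c_D$.

\medskip
\noindent{\it Claim 1. For $\varphi\in\cO_D$, the class of $L_D\varphi$ lies in $M_D$ and reduces to the class of $\bar\nabla_B^k\bar\varphi$. Moreover $t_D\le l_D$, and $t_D\le l_D-1$ if $D$ contains no new root.}
\medskip

Let $u_0=\sum_{\alpha\notin D}e_\alpha/(\xi-\xi_\alpha)$ and $\nabla_0=d/d\xi+u_0$. The function $u_0$ belongs to $\cO_D$ and reduces to $\bar u_B$.

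If $D$ contains no new root then $L_D=\nabla_0^k$, which gives the first assertion. In this case $A_D$ divides both $L_D1$ and its derivative in $\cO_D$. Reducing, we get $t_D\le l_D-1$.

Suppose that $D$ contains a new root $\beta$, and put $\eta=\xi-\xi_\beta$. Then $\rho_B\nabla=\nabla_0+\varepsilon/\eta$, and Leibniz's rule gives
\begin{equation}\label{leibniz}
L_D\varphi=\sum_{j=0}^k\binom kj\frac{\varepsilon(\varepsilon-1)\cdots(\varepsilon-j+1)}{\eta^j}\,\nabla_0^{k-j}\varphi
=\nabla_0^k\varphi+\frac{\varepsilon}{\eta^k}\,U(\varphi)
\end{equation}
with $U(\varphi)\in\cO_D$. The reduction of $U(1)$ takes the value $(-1)^{k-1}(k-1)!$ at $c_D$, so $U(1)$ is a unit. Put $\psi=(\nabla_0^k1)/U(1)$. Its reduction has order $l_D$ at $c_D$, and
\begin{equation}\label{trick}
\eta^k\psi+\varepsilon=\eta^k\,(L_D1)/U(1).
\end{equation}
The derivative of the left-hand side is $\eta^{k-1}(k\psi+\eta\psi')$. Since $\beta$ is not a zero of $R$, it follows that $A_D$ divides $k\psi+\eta\psi'$. The reduction of this function has order exactly $l_D$, so $t_D\le l_D$.

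Consequently the class of $\psi$ lies in $\m M_D$. By \eqref{trick} we have $\varepsilon/\eta^k=-\psi$ in $M_D\otimes\K$. The claim now follows from \eqref{leibniz}.

\medskip
For a cell $E$ of a ball $B\in\cB$ put
\[
\varphi_E=\rho_B\sum_{\alpha\in E}\frac{e_\alpha}{z-\alpha},
\]
the sum being over all the roots in $E$. Let $\bar e_E$ be the sum of the exponents of the old roots in $E$.

\medskip
\noindent{\it Claim 2. Let $D\in\cD$ be a cell of $B'$. The class of $L_D\varphi_E$ lies in $M_D$. Its reduction is
\begin{enumerate}
\item[(i)] zero, if $B'\neq B$;
\item[(ii)] $\bar\nabla_B^k\bigl(\bar e_E/(\xi-c_E)\bigr)$, if $B'=B$ and $D\neq E$;
\item[(iii)] $-\bar\nabla_B\bar R_B$, if $D=E$.
\end{enumerate}}
\medskip

Case (ii) is immediate from Claim 1. In case (iii) we have $\varphi_E=\rho_Bu-u_0$, and we use \eqref{kernel} and Claim 1.

Consider case (i). Either $E$ contains an old root or it is one of the sets $D(\gamma)$. Therefore $D\cap E=\emptyset$ or $D\subset E$. If $D\subset E$, then by \eqref{kernel} we may replace $\varphi_E$ by $\varphi_E-\rho_Bu$, which is a sum over the roots outside $E$. In both cases we are left, up to sign, with a sum of terms $\rho_Be_\alpha/(z-\alpha)$ such that:
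\[
\alpha\notin D,\qquad v(z-\alpha)\le v(\rho_B)\ \text{ for } z\in D,\qquad \alpha\in B\ \text{ or }\ D\subset B .
\]
We write such a term in the coordinate $\xi$ of $B'$.

If $\alpha\in B'$, then $B$ meets $B'$ and $v(\rho_{B'})=v(z-\alpha)\le v(\rho_B)$. The inequality is strict because $B\neq B'$. So the term, which equals $(\rho_B/\rho_{B'})\,e_\alpha/(\xi-\xi_\alpha)$, lies in $\m\cO_D$.

If $\alpha\notin B'$, then $v(\alpha_{B'}-\alpha)=v(z-\alpha)\leq v(\rho_B)$ and $1/\xi_\alpha\in\m$. So the term
\[
\frac{\rho_Be_\alpha}{\alpha_{B'}-\alpha}\cdot\frac1{1-\xi/\xi_\alpha}
\]
lies in $\cO_D$ and reduces to a constant.

Thus the whole sum reduces to a constant. Since $L_D1$ vanishes in $M_D$, Claim 1 gives (i).

\medskip
By Nakayama's lemma it remains to show that the vectors $(L_D\varphi_E)_{D}$ span $\bigoplus_DM_D/\m M_D$. By (i) we may treat each ball $B$ separately. By (ii) and the regularity of $\bar F_B$, the cells $E$ containing old roots span the quotient
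\[
\bigoplus_{D\text{ cell of }B}\kappa[\xi]/(\xi-c_D)^{\min\{t_D,\,l_D-1\}} .
\]
By Claim 1, the only missing elements are the classes $(\xi-c_D)^{l_D-1}$ for which $t_D=l_D$. Take $E=D$. Then $\bar e_E=0$, so by (ii) all the other components vanish. By (iii), the component at $D$ has order exactly $l_D-1$. This supplies the missing class.
\end{proof}

For algebraically independent exponents we have
\[
R=z^{-k}\prod_{i=1}^s(z^N-c_i)^{-k}\,K(z^N),\qquad \deg K=ks .
\]
The multiplicities $l_j$ of the roots of $K$ form a partition of $ks$, which we call the {\it partition of $F$}. Its {\it defect} is $\sum_j(l_j-1)$. The functions $1/(z-\alpha)$ span a space of dimension $Ns+1$, which contains the independent elements $u$ and $zu-\sum_\alpha e_\alpha$. So \eqref{kernel} and Proposition \ref{genreg} give $\deg A\le Ns-1$. Hence the defect is at most $s-1$. We now prove the converse.

\begin{proposition}\label{genex}
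Every partition of $ks$ with defect at most $s-1$ is the partition of a product \eqref{form} over $\C$ with algebraically independent exponents.
\end{proposition}

\begin{proof}
For $s=1$ there is only one such partition, and the preceding remark applies. Let $s\ge2$, and let $l+1$ be the largest part of the given partition. At least $ks-2(s-1)$ parts equal $1$, and this number is at least $k$ when $k\ge2$. So we may replace one part $l+1$ by $l$ and delete $k-1$ other parts equal to $1$. The result is a partition of $k(s-1)$ with defect at most $s-2$. By induction it is the partition of
\[
H_c=z^{e_0}\prod_{i<s}(z^N-c_i)^{e_i}
\]
for some $c=c^\circ$ and algebraically independent $e_0,\dots,e_{s-1}$.

Away from their roots we regard such products as holomorphic functions, by choosing local branches. Let $\gamma_1,\dots,\gamma_r$ represent the $\U_N$-orbits of zeros of $H_{c^\circ}^{(k)}$, with orders $l_1=l,l_2,\dots,l_r$. If $l=0$, we take for $\gamma_1$ any point which is neither a root nor such a zero. Put
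\[
F=H_c\cdot(z^N-\beta^N)^\varepsilon=(z-\beta)^\varepsilon P,
\]
where $P$ is holomorphic near $\gamma_1$. Near the point $c=c^\circ$, $\beta=\gamma_1$, $y_j=\gamma_j$, $\varepsilon=0$, consider the functions
\begin{equation}\label{functions}
b_i=P^{(k+i)}(\beta)/i!\quad(0\le i<l),\qquad F^{(k+i)}(y_j)\quad(j\ge2,\ 0\le i<l_j).
\end{equation}

They vanish at that point, and their differentials with respect to $(c,\beta,y)$ are independent there. Indeed, $\beta$ and $y_j$ occur only in the differentials with $i=l-1$ and $i=l_j-1$, with nonzero coefficients. For the remaining functions we use the regularity of $H_{c^\circ}$. The operator $z^k\nabla^k$ commutes with $\U_N$. So, by averaging, arbitrary jets modulo $(z-\gamma_j)^{l_j-1}$ are attained by $\nabla^k\varphi$ with $\varphi$ invariant. Such a $\varphi$ is a combination of the functions $\partial\log H_c/\partial c_i=-e_i/(z^N-c_i)$ and, when $N=1$, of $u$. By \eqref{kernel} we can discard $u$.

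We may therefore choose $(c,\beta,y)$ as a holomorphic function of $(b_0,\dots,b_{l-1},\varepsilon)$ so that the second group of functions in \eqref{functions} vanishes. Let $b^\circ=H_{c^\circ}^{(k+l)}(\gamma_1)/l!\neq0$, and substitute
\[
z=\beta+\rho\zeta,\qquad b_i=b^\circ a_i\rho^{l-i},\qquad \varepsilon=\nu\rho^{k+l}.
\]
By Leibniz's rule, the function
\[
p(\zeta,a,\rho)=\frac{(z-\beta)^{k-\varepsilon}F^{(k)}(z)}{b^\circ\rho^{k+l}}
\]
extends holomorphically to $\rho=0$, where
\[
p(\zeta,a,0)=\zeta^k\Bigl(\zeta^l+\sum_{i<l}a_i\zeta^i\Bigr)+(-1)^{k-1}(k-1)!\,\nu\,H_{c^\circ}(\gamma_1)/b^\circ .
\]
Choose $a=a^\circ$ and $\nu\neq0$ so that this polynomial equals
\[
(k+l)\int_1^\zeta t^{k-1}(t-1)^l\,dt .
\]
It has a root of order $l+1$ at $1$, and $k-1$ further roots, which are simple and nonzero.

Consider the system $\partial^ip/\partial\zeta^i=0$, $0\le i\le l$, in the unknowns $(a,\zeta)$. Its Jacobian matrix at $a=a^\circ$, $\zeta=1$, $\rho=0$ is invertible. Indeed, the first $l$ equations have independent differentials in $a$, and only the last has a nonzero derivative in $\zeta$. So the system has a solution for every small $\rho$.

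For $\rho\neq0$ the resulting $F^{(k)}$ has, near $\beta$, a zero of order at least $l+1$ and $k-1$ other distinct zeros. It also has zeros of order at least $l_j$ at the $y_j$. These zeros lie in distinct orbits, none is a root of $F$, and the stated orders add up to $ks$. Finally choose $\rho$ so that $\varepsilon$ is transcendental over $\Q(e_0,\dots,e_{s-1})$. Then $F$ has the required partition.
\end{proof}

\begin{corollary}\label{delta}
There is a nonzero polynomial $\Delta_{k,N,s}\in\Z[t_0,\dots,t_s]$ with the following property. Let $e_0,\dots,e_s\ge k$ be integers with $\Delta_{k,N,s}(e_0,\dots,e_s)\neq0$. Then every complex polynomial \eqref{form} with these exponents is regular, and the partitions of these polynomials are exactly the partitions of $ks$ with defect at most $s-1$.
\end{corollary}

\begin{proof}
By Chevalley's theorem, the set of exponents in $\C^{s+1}$ for which all the products \eqref{form} are regular is constructible and defined over $\Q$. So is the set of exponents for which a given partition occurs. For partitions with defect at most $s-1$, each of these finitely many sets contains a point with algebraically independent coordinates, by Propositions \ref{genreg} and \ref{genex}. Hence each contains the complement of a hypersurface defined over $\Q$. Other partitions are excluded by Lemmas \ref{ineq} and \ref{normal}.
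\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first pass from polynomials to curves.

\begin{proposition}\label{lift}
Let $(f,g)$ be admissible. Suppose that for every heavy bar $B$ there is a regular polynomial $F$ of the type of $B$ such that $(F,F^{(k)})$ has the pattern of $(F_B,G_B)$. We take the same $F$ for conjugate bars. Then $(f,g)$ is equisingular to a pair $(f^*,\partial^kf^*/\partial y^k)$. Moreover the polynomials of the heavy bars of $f^*$ are the chosen ones, up to affine changes of $z$.
\end{proposition}

\begin{proof}
We obtain $f^*$ by translating the cells rigidly. Let $\cO=\C[[x^{1/M}]]$ contain $\Zer(fg)$, and let $\m$ be its maximal ideal. Let $\cC$ be the set of cells of heavy bars that meet $\Zer(fg)$. For $D=B_c\in\cC$ put $h(D)=h(B)$, and call $D$ {\it light} if $e(c)<k$.

The largest bar contains all the roots of $f$, and by (A1) all the roots of $g$. If a cell in $\cC$ contains $e>k$ roots of $f$, then the smallest bar containing them is heavy. By (A1) and (A2), that bar contains all the $e-k$ roots of $g$ lying in the cell. A cell with $e\le k$ contains no heavy bar, and for $e=k$ it contains no root of $g$. Two facts follow. Each root of $g$ lies in exactly one light cell. Two roots of $fg$ lie either in the same members of $\cC$, or in different cells of some heavy bar.

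For $\tau\in\cO^{\cC}$ and $\alpha\in\Zer(fg)$ put
\[
\alpha^\tau=\alpha+\sum_{D\ni\alpha}\tau_Dx^{h(D)} .
\]
Let $f^\tau$ and $g^\tau$ be the monic polynomials in $y$ with the displaced roots and the original multiplicities. Let $\sigma\in\U_M$ act on $\cO^\cC$ by $(\sigma\tau)_{\sigma D}\,x^{h(D)}=\sigma(\tau_Dx^{h(D)})$.

Suppose that $\tau$ is invariant, and that for each heavy bar $B$ the numbers $c+\tau_{B_c}(0)$ are distinct. Then $\alpha\mapsto\alpha^\tau$ is equivariant. By the second fact above it preserves the orders of differences. So $f^\tau,g^\tau\in\C[[x]][y]$, and $(f^\tau,g^\tau)$ is equisingular to $(f,g)$.

We first apply this with constants $\tau_D$. At one bar of each conjugacy class, let $c\mapsto c+\tau_{B_c}$ be the bijection which identifies the two patterns. It is $\U_N$-equivariant, so these constants extend to an invariant $\tau$. Hence we may assume that, for every heavy bar, $F_B$ is regular and $G_B$ is proportional to $F_B^{(k)}$.

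From now on $\tau\in\m^\cC$. Fix a light cell $D=B_c$ and introduce a coordinate $z$ by
\[
y=\lambda_B+cx^{h(B)}+\sum_{D'\supseteq D}\tau_{D'}x^{h(D')}+z\,x^{h(B)} .
\]
Let $z_\alpha$ be the coordinate of $\alpha^\tau$. For $\alpha\in D$ it lies in $\m$ and does not depend on $\tau$.

If $\alpha\notin D$, then $\alpha$ and $D$ lie in different cells of a heavy bar $B'\supseteq B$. In that case
\[
\frac1{z_\alpha}=\frac{x^{h(B)-h(B')}}{a+\ell(\tau)},
\]
where $a$ is a unit of $\cO$ and $\ell$ is a linear form over $\cO$. So $1/z_\alpha$ is a power series in $\tau$ with coefficients in $\cO$. Reduce these coefficients modulo $\m$. We get $0$ if $B'\neq B$, and $(c'-c+\tau_{B_{c'}}-\tau_{B_c})^{-1}$ if $\alpha\in B_{c'}$.

Put
\[
f_D(z)=\prod_{\alpha\in\Zer f\cap D}(z-z_\alpha)\prod_{\alpha\in\Zer f\setminus D}\Bigl(1-\frac z{z_\alpha}\Bigr),\qquad
W_D(z)=\prod_{\gamma\in\Zer g\cap D}(z-z_\gamma),
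\]
with the roots of $g$ repeated according to their multiplicities. The polynomial $f_D$ is proportional to $f^\tau$. Let $\Phi_D(\tau)$ be the remainder of $d^kf_D/dz^k$ on division by $W_D$. Let $\Phi=(\Phi_D)_D$, where $D$ runs over the light cells.

If $\Phi(\tau)=0$, then $g^\tau$ divides $\partial^kf^\tau/\partial y^k$. Both have degree $n-k$, so they are then proportional. It therefore suffices to find an invariant zero of $\Phi$ in $\m^\cC$.

The components of $\Phi$ are power series in $\tau$ over $\cO$. Modulo $\m$ we have $W_D=z^{l(c)}$ and
\[
f_D=C(\tau)\prod_{c'}\bigl(z+c-c'+\tau_{B_c}-\tau_{B_{c'}}\bigr)^{e(c')},\qquad C(0)\neq0 .
\]
Since $z^{l(c)}$ divides $F_B^{(k)}(z+c)$, the reduction of $\Phi_D$ has no constant term. Its linear part is $-C(0)\Lambda_c$, with $z$ replaced by $z+c$, where $\Lambda$ is the map associated with $F_B$. It involves only the cells of $B$. All the $F_B$ are regular, so the linear part $d_0\Phi$ is surjective modulo $\m$.

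Suppose that $\tau$ is invariant and $\Phi(\tau)\equiv0\bmod\m^j$. For $j=1$ we can take $\tau=0$. If $\tau'\in(\m^j)^\cC$ then
\[
\Phi(\tau+\tau')\equiv\Phi(\tau)+d_0\Phi(\tau')\bmod\m^{j+1}.
\]
So the $\tau'$ with $\Phi(\tau+\tau')\equiv0\bmod\m^{j+1}$ form a nonempty affine space over $\C$. This space is stable under $\U_M$. Indeed, if $\sigma(x^{h(D)})=\omega x^{h(D)}$, the definitions give, for every $\tau''\in\m^\cC$,
\[
\Phi_{\sigma D}(\sigma\tau'')(\omega z)=\omega^{e(c)-k}\,\sigma\bigl(\Phi_D(\tau'')\bigr)(z).
\]
By averaging we find an invariant $\tau'$ in it. Iterating and passing to the limit, we obtain an invariant zero $\tau$ of $\Phi$. We take $f^*=f^\tau$. Since $\tau\in\m^\cC$, the polynomials $F_B$ change at most by translations.
\end{proof}

For the necessity statements we use \cite[Lemma 3.1]{GG17}: if $g=\partial^kf/\partial y^k$ and $\deg F_B>k$, then $G_B$ is proportional to $F_B^{(k)}$. It follows by differentiating the expansion $f(x,\lambda_B+zx^{h(B)})=\text{const}\cdot F_B(z)x^q+\cdots$ with respect to $z$.

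\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be a heavy bar of any member of a $k$-general class. If $s=1$, then $F_B$ becomes positive after scaling $z$, so it is regular by Proposition \ref{posreg}. If $s\geq2$, it is regular by Corollary \ref{delta}. By Lemma \ref{ineq}, each member of the class forms an admissible pair with its $k$th polar.

Conversely, let $(f,g)$ be admissible, and write $G_B$ as in \eqref{formG}. If $s=1$, then $\delta=0$ both for $(F_B,G_B)$ and for $(F_B,F_B^{(k)})$. So these pairs have the same pattern.

If $s\ge2$, then by (A2) the polynomial $K$ does not vanish at $0,c_1,\dots,c_s$. The multiplicities of its roots form a partition of $ks$ with defect $\delta\le s-1$. By Corollary \ref{delta}, some regular polynomial has this pattern. Proposition \ref{lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Necessity follows from Proposition \ref{posreg}, Lemma \ref{ineq} and the discussion after \eqref{step}.

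Conversely, assume (A1)--(A4) at a heavy bar. Then $K$ has simple roots, and $K(0)\neq0$ if $N>1$. If $N=1$, then $K$ vanishes at $\delta\le s-1$ of the $s+1$ roots of $F_B$, and we place the origin at one of the others. The set $I=\{i:K(c_i)=0\}$ has $\delta\leq\min\{s-1,d\}$ elements. By (A2) we have $e_i<k$ for $i\in I$.

Proposition \ref{posex} gives a positive polynomial with the required pattern, and it is regular by Proposition \ref{posreg}. Proposition \ref{lift} then gives a positive $f^*$.
\end{proof}

\begin{example}
Let $k=3$. Let $f$ have three branches with distinct tangents and characteristics $(n_i,m_i)$, $i=0,1,2$. Suppose that $n_i>3$ and $\Delta_{3,1,2}(n_0,n_1,n_2)\neq0$.

At the bar of height $1$ we have $d=6$ and $\delta\le1$. So the part of the third polar transverse to $f$ has multiplicity $6$ and at least five tangents. It consists either of six transverse smooth branches, or of four such branches and a curve of multiplicity $2$ with a fifth tangent. That curve may be any singularity $A_j$ with $j\ge2$, or a double smooth branch.

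At the bar $B$ of height $m_i/n_i$ we have $G_B=z^{n_i-3}$. The corresponding factor of the polar can have the type of any curve of multiplicity $n_i-3$ whose roots $\gamma$ satisfy $\ord(\gamma-\lambda_B)>m_i/n_i$.

The types of these four factors can be prescribed independently, and no other type occurs.
\end{example}

\begin{example}
Consider an ordinary point of multiplicity $5$ with $F_B=z(z^2-1)(z^2-9)$. Then $F_B'''=60(z^2-1)$, and $F_B$ is positive after a translation. By Propositions \ref{posreg} and \ref{lift}, the two branches of the third polar can have arbitrary contacts $a,b\in\{2,3,\dots,\infty\}$ with the two corresponding branches of $f$.
\end{example}

\begin{example}
For the characteristic $(12,16,31)$ and $k=10$, the only heavy bar has height $4/3$, and $G_B=z^2$. It is shown in \cite{GGM} that the tenth polar is an ordinary cusp for a generic branch, and a double smooth branch for a special one. The complete list consists of the double smooth branch and all $A_j$ with $j\ge2$.
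\end{example}

\begin{remark}\label{open}
Our theorems leave open the curves that are not positive and whose class is not $k$-general. Such a class has a heavy bar with $s\ge2$ at which either some $e_i$ is less than $k$ (this includes $e_0=0$), or $\Delta_{k,N,s}$ vanishes. The polynomial $\Delta_{k,N,s}$ can be found by elimination, but we have no closed formula for it.

Some hypothesis on the exponents is needed in Proposition \ref{genreg}, even when they are positive. The product $F=(z^4-(z-1)^4)^{1/4}$ has three roots, and $F''$ is a constant multiple of $z^2(z-1)^2F^{-7}$. So there are two coincidences, where general exponents allow one. For $k\ge3$ we do not know whether (A3) can fail for a polynomial with at least two distinct roots and its $k$th derivative.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Casas90} E. Casas-Alvero, {\it Infinitely near imposed singularities and singularities of polar curves}, Math. Ann. 287 (1990), 429--454.

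\bibitem{Casas01} E. Casas-Alvero, {\it Higher order polar germs}, J. Algebra 240 (2001), 326--337.

\bibitem{GG17} E. R. Garc\'{\i}a Barroso and J. Gwo\'zdziewicz, {\it Decompositions of the higher order polars of plane branches}, Forum Math. 29 (2017); arXiv:1602.01143.

\bibitem{GG22} E. R. Garc\'{\i}a Barroso and J. Gwo\'zdziewicz, {\it Higher order polars of quasi-ordinary singularities}, Int. Math. Res. Not. (2022); arXiv:1907.03249.

\bibitem{GGM} E. R. Garc\'{\i}a Barroso, J. Gwo\'zdziewicz and M. Masternak, {\it On the equisingularity class of the general higher order polars of plane branches}, arXiv preprint, October 2024.

\bibitem{HHH} A. Hefez, M. E. Hernandes and M. F. Hern\'andez Iglesias, {\it On the factorization of the polar of a plane branch}, Springer Proc. Math. Stat. 222, Springer, 2018.

\bibitem{Kostov} V. P. Kostov, {\it On arrangements of the roots of a hyperbolic polynomial and of one of its derivatives}, arXiv:math/0211132.

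\bibitem{KS} V. P. Kostov and B. Z. Shapiro, {\it On arrangements of roots for a real hyperbolic polynomial and its derivatives}, Bull. Sci. Math. 126 (2002), 45--60.

\bibitem{KL} T. C. Kuo and Y. C. Lu, {\it On analytic function germs of two complex variables}, Topology 16 (1977), 299--310.

\bibitem{Merle} M. Merle, {\it Invariants polaires des courbes planes}, Invent. Math. 41 (1977), 103--111.

\end{thebibliography}

\end{document}
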